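# Hamiltonian subsets: Komlós's conjecture for all degrees, a sharp density theorem, and treewidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let c(G) be the number of vertex sets of cycles in a graph G. We prove a sharp lower bound on c(G) in terms of the numbers of vertices and edges, valid for every graph. It implies Komlós's 1981 conjecture that K_{d+1} minimises c(G) among graphs of minimum degree at least d. This holds for every d, and also for average degree. We prove Tuza's bipartite analogue for every d. We show that c(G) is at least exponential in the treewidth, which removes the polylogarithmic loss in a theorem of Cambie, Gao and Liu. Finally, we answer a question of Perkins asymptotically.

## 1. Introduction

Graphs are finite and simple. A *Hamiltonian subset* of G is the vertex set of a cycle, and c(G) is the number of Hamiltonian subsets. Thus $c(K_k)=2^k-\binom k2-k-1$. Komlós conjectured in 1981 that minimum degree at least d forces $c(G)\ge c(K_{d+1})$; see [13, 14].

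### Previous results

Tuza [13] proved $c(G)\ge 2^{d/2}$ for graphs of average degree $d\ge3$. Kim, Liu, Sharifzadeh and Staden [8] proved Komlós's conjecture for sufficiently large d, even for average degree and with a stability statement. They also obtained Tuza's bipartite analogue [14] for large d. Their proof uses the regularity lemma, and they name the extension to all d as the most obvious open question. They also ask for the minimum of c(G) over n-vertex graphs of given minimum or average degree. For Perkins's quantity
$$\mu(d)=\liminf_{n\to\infty}\ \min\{c(G)/n:\ |G|=n,\ \delta(G)\ge d\}$$
they note that $d/2-1\le\mu(d)\le c(K_{d+1})/(d+1)$.

For $0<\theta<1$, the *θ-crux* of a graph of average degree d is the least order of a subgraph of average degree at least θd [7]. Cambie, Gao and Liu [3] proved that $c(G)\ge n\,2^{\Omega(t/\log^{16}t)}$ for large d, where t is the 1/5-crux. They asked whether the logarithmic factor is needed; see also [10, Problem 8.3]. Sharp results for regular graphs of degree linear in n appear in [4, 11].

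### New results

Put $\varphi(k)=c(K_k)/(k-1)$ for integers $k\ge2$. Extend φ linearly between consecutive integers, and put $\varphi(x)=x/2-1$ for $x\le2$.

**Theorem 1.** Every graph with $n\ge2$ vertices and m edges satisfies
$$c(G)\ \ge\ (n-1)\,\varphi\Big(\frac{2m}{n-1}\Big).$$

For each $k\ge2$, equality holds for every connected graph whose blocks are copies of $K_k$ or $K_{k+1}$. These include the extremal graphs in the Erdős–Gallai theorem on long cycles [5], of which Theorem 1 is a counting analogue. Mixing the two kinds of blocks shows that, for each real $d\ge2$, the minimum of c(G) over n-vertex graphs of average degree at least d is $(\varphi(d)+o(1))n$ as $n\to\infty$.

**Corollary 2.** Let $d\ge2$ be an integer. Every n-vertex graph of average degree at least d satisfies
$$c(G)\ \ge\ c(K_{d+1})+\frac{n-d-1}{d-1}\,c(K_d).$$
In particular, Komlós's conjecture holds for all d, and $K_{d+1}$ is the unique minimiser for all $d\ge3$.

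**Theorem 3.** Let $a,b\ge1$ be integers. Let G be a nonempty bipartite graph with classes A and B, in which vertices of A have degree at least a and vertices of B have degree at least b. Then $c(G)\ge c(K_{a,b})$.

The case a = b is Tuza's conjecture. The next theorem shows that exponential growth is forced by the treewidth tw(G), which is at least the minimum degree and can be far larger.

**Theorem 4.** If $\operatorname{tw}(G)\ge k$, then $c(G)\ge2^k-k-1$.

The graph $K_{k+1}$ shows that this is tight up to a factor $2+o(1)$.

**Theorem 5.** Let G have m edges and θ-crux t, and suppose that $k=\lfloor(1-\theta)t/4\rfloor\ge2$. Then
$$c(G)\ge(1-\theta)^2\,m\,\frac{2^{k-1}-1}{k}.$$

Since $t>\theta d$, this gives $c(G)\ge n\,2^{(1-\theta)t/5}$ once the average degree d is large in terms of θ. This answers the question of Cambie, Gao and Liu. For example, $C_4$-free graphs have $t=\Omega(d^2)$, so they have $n\,2^{\Omega(d^2)}$ Hamiltonian subsets. Disjoint incidence graphs of projective planes show that the order of this exponent is optimal.

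**Theorem 6.** As $d\to\infty$, every n-vertex graph of minimum degree at least d satisfies $c(G)\ge(1-o(1))\,n\,2^{d+1}/d$, uniformly in n. Hence $\mu(d)=(1+o(1))2^{d+1}/d$.

Theorems 1–5 have elementary proofs. Theorem 6 also uses Pósa's theorem and one lemma from [8].

The method is to count vertex sets of paths with prescribed ends. In a 3-connected graph this count splits into two counts of the same kind, and separations of order two cost nothing. Induction on paths with prescribed ends is classical for finding one long cycle [5, 6]. Bounds on circumference in terms of width parameters appear in [1, 2].

## 2. The recursion and treewidth

For distinct vertices x, y, let $p_{xy}(G)$ be the number of vertex sets of x–y paths, and put $p(G)=\min_{x\ne y}p_{xy}(G)$. Let $c_v(G)$ be the number of Hamiltonian subsets containing v. If G is 2-connected, then $p(G)\ge2$ and $c_v(G)\ge p(G)-1$.

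Let $z\ne y$ be a neighbour of x. A path avoiding z and a path starting with xz have different vertex sets. Therefore
$$p_{xy}(G)\ \ge\ p_{xy}(G-z)+p_{zy}(G-x).\tag{1}$$

A *2-separation* of G is a pair $(V_1,V_2)$ such that $V_1\cup V_2=V(G)$, $V_1\cap V_2=\{u,u'\}$, and the sets $V_1\setminus V_2$ and $V_2\setminus V_1$ are nonempty with no edge between them. Its *torsos* are $G_i=G[V_i]+uu'$. We write $q_i=p_{uu'}(G_i)-1$, which counts the vertex sets of u–u′ paths in $G[V_i]$ with nonempty interior.

We use three standard facts.

- Torsos of a 2-connected graph are 2-connected.
- $\operatorname{tw}(G)\le\max_i\operatorname{tw}(G_i)$.
- A 2-connected graph on at least four vertices with no 2-separation is 3-connected.

**Lemma 7.** Let $(V_1,V_2)$ be a 2-separation of a 2-connected graph G. Put ε = 1 if $uu'\in E(G)$, and ε = 0 otherwise.

(a) If $x,y\in V_1$ are distinct, then $p_{xy}(G)\ge p_{xy}(G_1)+q_2-1+\varepsilon$.

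(b) $p(G)\ge\max\{p(G_1),p(G_2)\}$.

*Proof.* (a) Every x–y path in $G_1$ gives an x–y path in G with the same vertices in $V_1$: if it uses uu′, replace that edge by a path through $V_2\setminus V_1$. By Menger's theorem, some x–y path in $G_1$ does use uu′. Its vertex set gives at least $q_2+\varepsilon$ different sets in G.

(b) By symmetry it suffices to show $p_{xy}(G)\ge p(G_1)$. If x and y lie in a common $V_i$, this follows from (a) or its mirror image, because both torsos have $p\ge2$.

Otherwise, say $x\in V_1\setminus V_2$ and $y\in V_2\setminus V_1$. Fix a u–y path Q in $G_2-u'$ and a u′–y path Q′ in $G_2-u$. Consider an x–u path in $G_1$ with vertex set S. If it ends with the edge u′u, replace that edge by Q′. Otherwise append Q. We obtain an x–y path in G whose vertex set S′ satisfies $(S'\cap V_1)\cup\{u\}=S$. Hence $p_{xy}(G)\ge p_{xu}(G_1)$. ∎

**Lemma 8.** If G is 2-connected and $\operatorname{tw}(G)\ge k$, then $p(G)\ge2^{k-1}$.

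*Proof.* Use induction on |G|. The case $k\le2$ is clear, so let $k\ge3$. If G has a 2-separation, one torso has treewidth at least k, and Lemma 7(b) applies. Otherwise G is 3-connected. Then both graphs on the right of (1) are 2-connected and have treewidth at least k−1. Each contributes at least $2^{k-2}$. ∎

*Proof of Theorem 4.* The case $k\le1$ is trivial. For $k\ge2$, take a vertex v in a block of treewidth at least k. Lemma 8 gives $c_v(G)\ge2^{k-1}-1$. Induction gives $c(G-v)\ge2^{k-1}-k$. Add the two bounds. ∎

*Proof of Theorem 5.* We first show that deleting at most $k\,c(G)/(2^{k-1}-1)$ edges reduces the treewidth below k.

While some block B has treewidth $r\ge k$, choose a vertex v of degree at most r in B, and delete the edges of B at v. By Lemma 8 this destroys at least $2^{r-1}-1$ Hamiltonian subsets, namely those in V(B) that contain v. Since $r/(2^{r-1}-1)$ decreases in r, the assertion follows.

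Let d be the average degree of G. We claim that every subgraph H with $\operatorname{tw}(H)<k$ satisfies
$$e(H)\le\theta(2-\theta)\,d\,|H|/2.$$
Given this, at least $(1-\theta)^2m$ edges were deleted above, which proves the theorem. The claim is a form of the known link between local sparseness and the absence of small separators [7, 9].

Use induction on |H|. If $|H|<t$, the definition of crux gives the claim. Otherwise take a rooted tree-decomposition of H with bags $B_x$ of size at most $k\le t/4$. Let $U_x$ be the set of vertices outside $B_x$ that occur in bags below x. At the root, $|U_x|\ge3t/4$. Choose a lowest node x with $|U_x|\ge t/4$.

The set $U_x$ is the disjoint union of the sets $(U_y\cup B_y)\setminus B_x$ over the children y of x. Each of these has size less than t/2, and all its outside neighbours lie in $B_x$. So some union W of them satisfies $t/4\le|W|<3t/4$. As $|W\cup B_x|<t$, the number of edges of H meeting W is at most
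$$\theta d(|W|+k)/2\le\theta(2-\theta)\,d\,|W|/2.$$
Apply induction to H−W. ∎

## 3. Counting paths in terms of edges

For positive integers j, put
$$f(j)=\frac{2^j-1}{j}=\int_1^2x^{j-1}\,dx.$$
Extend f linearly between consecutive integers, and put $f(t)=(t+1)/2$ for $t\le1$. This last formula then holds for all $t\le2$. The integral shows that f is convex, and that $f(t+1)\le2f(t)$ for $t\ge0$. Moreover,
$$\varphi(x)=2f(x-1)-x/2-1,\tag{2}$$
so φ is convex and increasing.

Write $f_j=f(j)$ and $\alpha_j=f_{j+1}-f_j$. From $(j+1)f_{j+1}-jf_j=2^j$ we get
$$f_j+(j+1)\alpha_j=f_{j+1}+j\alpha_j=2^j\qquad(j\ge1).\tag{3}$$
For $j\ge2$ this gives $j\alpha_{j-1}=1+(j-2)f_{j-1}\le(j-1)f_{j-1}$. It also gives $(j+1)\alpha_j-2j\alpha_{j-1}=2f_{j-1}-f_j\ge0$. Hence
$$\frac{j+1}{j}\,\alpha_{j-1}\le f_{j-1},\qquad \alpha_j\ge\frac{2j}{j+1}\,\alpha_{j-1}\qquad(j\ge2).\tag{4}$$

For $N>0$, put $F(N,T)=Nf(T/N)$. This function is convex and homogeneous, hence subadditive. It satisfies $F(N,T+2)\ge F(N,T)+1$ and $F(N,T)\ge(N+T)/2$. For every integer $j\ge1$, convexity gives
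$$F(N,jN+Y)\ge Nf_j+\sigma Y\qquad\text{whenever }\alpha_{j-1}\le\sigma\le\alpha_j.\tag{5}$$

We also need that, for integers $N\ge2$ and real t with $1\le t\le N$,
$$Nf(t)\le1+2(N-1)f(t-1).\tag{6}$$
By piecewise linearity it suffices to check integers t. For t = 1 there is equality. For $t\ge2$ there is equality at N = t, and the right side grows at least as fast in N as the left.

**Lemma 9.** Every 2-connected graph with n vertices and m edges satisfies
$$p(G)\ge1+F(n-2,\ 2m-3n+4).$$
In particular, $p(G)\ge m-n+2$.

*Proof.* Put $N=n-2$, $T=2m-3n+4$ and $t=T/N$. Since $m\le\binom n2$, we have $t\le N$. Use induction on n. For $K_3$ there is equality.

Fix x and y. We may assume that xy is an edge, since adding it raises $p_{xy}$ by exactly one and raises the claimed bound by at least one.

Suppose that G has a 2-separation. We may take $x,y\in V_1$. The parameters of the torsos satisfy $N=N_1+N_2$ and $T=T_1+T_2-2(1-\varepsilon)$. Lemma 7(a) and induction give
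$$p_{xy}(G)\ge F(N_1,T_1)+F(N_2,T_2)+\varepsilon\ge1+F(N,T).$$

Now let G be 3-connected, and assume $\deg x\le\deg y$. Deleting a vertex v changes T by $3-2\deg v$. So for each neighbour $z\ne y$ of x, inequality (1), induction and convexity give
$$p_{xy}(G)\ge2+2F(N-1,\ T+3-\deg x-\deg z).\tag{7}$$

Suppose $t\le1$. Since G−x−z is connected, $\deg x+\deg z\le m-n+4=(N+T)/2+3$. Thus (7) gives
$$p_{xy}(G)\ge N+T+4-\deg x-\deg z\ge1+(N+T)/2=1+F(N,T).$$

Suppose $t>1$. We show that z can be chosen so that
$$\deg x+\deg z\le N+t+2.\tag{8}$$
Put $s=\deg x-1\le N$. If $s\le t$, any z works, because $\deg z\le N+1$. Let $s>t$. The N−s non-neighbours of x have degree at least three. So the degrees of the s candidates for z sum to at most
$$2m-2(s+1)-3(N-s)=Nt+s.$$
Some candidate therefore has $\deg z\le Nt/s+1\le N+t-s+1$, where we used $(s-t)(N-s)\ge0$. This proves (8).

By (7), (8) and (6), $p_{xy}(G)\ge2+2(N-1)f(t-1)\ge1+Nf(t)$. ∎

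## 4. Proof of Theorem 1

Put $w(G)=c(G)+m+n+1$. This counts the Hamiltonian subsets together with the edges, the singletons and the empty set. Let $w_v(G)$ be the number of these sets that contain v. By (2), Theorem 1 is equivalent to
$$w(G)\ \ge\ \Psi(G):=2+2F(n-1,\ 2m-n+1).$$
Let G be a counterexample with n minimum.

### Step 1: reduction to 3-connected graphs

Adding an edge between two components raises w by one and raises Ψ by at least two. So we may assume that G is connected.

If $2m\le3(n-1)$, the theorem says $c(G)\ge m-n+1$. This holds because the fundamental cycles of a spanning tree have distinct vertex sets. Hence $2m>3(n-1)$, and so $n\ge4$.

The quantities w−2, n−1 and 2m−n+1 are additive when two graphs are glued at a vertex. Since F is subadditive, G is 2-connected.

Suppose that G has a 2-separation, labelled so that $q_1\le q_2$. Put
$$N_i=|V_i|-2,\qquad M_i=e(G_i)-1,\qquad t_i=2M_i/N_i-3.$$
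Then $-1<t_i\le N_i$, and Lemma 9 gives $q_i\ge N_if(t_i)$.

Joining u–u′ paths from the two sides gives $w(G)\ge w(G[V_2])+N_1+M_1+q_1q_2$. Subadditivity gives $\Psi(G)\le\Psi(G[V_2])+2N_1f(t_1+2)$. By minimality and (2), it follows that $q_1q_2<N_1\varphi(t_1+3)$. Hence
$$q_2<\frac{\varphi(t_1+3)}{f(t_1)}.\tag{9}$$
The first values of these functions are as follows.

| t | −1 | 0 | 1 | 2 | 3 |
|---|---|---|---|---|---|
| f(t) | 0 | 1/2 | 1 | 3/2 | 7/3 |
| φ(t+3) | 0 | 1/2 | 5/3 | 4 | 42/5 |

So the ratio in (9) is at most 2 on (−1,1], at most 3 on (1,2], and at most 4 on (2,3]. It is at most 8 for $t_1>3$, because $\varphi(t+3)\le2f(t+2)\le8f(t)$.

On the last three ranges, $q_2\ge q_1\ge\lceil t_1\rceil f(t_1)$ gives $q_2\ge3$, $q_2\ge5$ and $q_2\ge10$ respectively. Each contradicts (9). Therefore $t_1\le1$ and $q_1=q_2=1$.

Since $q_i\ge M_i-N_i$, we get $m\le n+1$. Together with $2m>3(n-1)$, this forces G to be $K_4$ minus an edge. But then $c(G)=3>8/3=3\varphi(10/3)$. So G is 3-connected.

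### Step 2: an upper bound on $w_v$

Let v be a vertex of minimum degree $\delta\ge3$. Put $N=n-1$, and write
$$2m=(j+1)N+X,\qquad0<X\le N,$$
with j an integer. Then $j\ge2$, $N\ge j+1$ and $\delta\le j+1$. Put
$$\eta=j+1-\delta\ge0,\qquad X_0=2\delta-j-1=j+1-2\eta.$$

We have
$$\Psi(G)=2+2(Nf_j+\alpha_jX),\qquad \Psi(G-v)=2+2F\big(N-1,\ j(N-1)+X-X_0\big).$$
By minimality, $w_v(G)<\Psi(G)-\Psi(G-v)$. Applying (5) with $\sigma=\alpha_j$ and with $\sigma=\alpha_{j-1}$ gives
$$\tfrac12w_v(G)<R(X):=\min\{f_j+\alpha_jX_0,\ \ f_j+\alpha_{j-1}X_0+(\alpha_j-\alpha_{j-1})X\}.\tag{10}$$
As a function of X, R is affine for $X\le X_0$ and constant for $X\ge X_0$. If $X_0>0$, then (3) gives
$$R(0)=2^{j-1}-2(\eta-1)\alpha_{j-1},\qquad R(X_0)=2^j-2\eta\alpha_j.\tag{11}$$

The parameter of G in Lemma 9 is
$$T=2m-3n+4=(j-1)(N-1)+(X+j-N).$$
By Lemma 9, (5) and (4),
$$w_v(G)\ge p(G)\ge1+(N-1)f_{j-1}-(N-j)\alpha_{j-1}\ge1+(j-1)f_{j-1}=2^{j-1}.$$
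If $X_0\le0$, then $j\ge2\delta-1\ge5$. In that case $2R(X)\le2f_j\le2^{j-1}$, contradicting (10). Hence $X_0\ge1$.

### Step 3: a lower bound on $w_v$

Let z be a neighbour of v of least degree, and let D be its degree. Then $2m\ge n\delta+\delta(D-\delta)$, so
$$D-\delta\le\frac{\eta N+X}{\delta}-1.\tag{12}$$

Splitting according to whether a set contains z gives $w_v(G)\ge p_{vz}(G)+w_v(G-z)$.

Form $G^*$ from G−z by adding a vertex v′ adjacent to v and to all neighbours of v. Removing v′ from the vertex set of a v–v′ path gives a bijection onto the sets counted by $w_v(G-z)$. Thus $w_v(G-z)=p_{vv'}(G^*)$.

The graph $G^*$ is 2-connected, with n vertices and $m-(D-\delta)$ edges. Apply Lemma 9 to G and to $G^*$. Convexity and (12) give
$$\tfrac12w_v(G)\ge1+F\big(N-1,\ T-(D-\delta)\big)\ge1+F\big(N-1,\ (j-1)(N-1)+Y\big),$$
where
$$Y=\frac{(j+1)(\delta-N)+(\delta-1)X}{\delta}.$$

Put $\lambda=\max\{\delta,j\}$ and $\sigma=\delta\alpha_{j-1}/\lambda$. We check that $\alpha_{j-2}\le\sigma\le\alpha_{j-1}$. The upper bound is clear, and it is an equality if η = 0. If $\eta\ge1$, then $j\ge\delta\ge3$, and $X_0\ge1$ gives $\delta\ge(j+2)/2$. So by (4),
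$$\sigma\ge\frac{(j+2)(j-1)}{j^2}\,\alpha_{j-2}\ge\alpha_{j-2}.$$

Now (5) gives $\frac12w_v(G)\ge1+(N-1)f_{j-1}+\sigma Y$. The coefficient of N on the right is $f_{j-1}-(j+1)\alpha_{j-1}/\lambda$, which is nonnegative by (4). We may therefore replace N by j+1, obtaining
$$\tfrac12w_v(G)\ge L(X):=1+jf_{j-1}+\frac{\alpha_{j-1}}{\lambda}\big((\delta-1)X-\eta(j+1)\big).$$

### Step 4: comparison

We show that $L(X)\ge R(X)$, contradicting (10).

Suppose η = 0, so that $\lambda=\delta=X_0=j+1$. From $2m\ge n\delta$ we get $X\ge X_0$. Hence
$$L(X)\ge1+jf_{j-1}+j\alpha_{j-1}=1+jf_j=2^j=R(X).$$

Suppose $\eta\ge1$, so that $\lambda=j\ge3$. Since L is affine and increasing, it suffices to compare L and R at 0 and at $X_0$. By (4) and (11),
$$L(0)=2^{j-1}+f_{j-1}-\eta\,\frac{j+1}{j}\,\alpha_{j-1}\ge2^{j-1}-(\eta-1)\frac{j+1}{j}\,\alpha_{j-1}\ge R(0).$$
Substituting $\delta-1=j-\eta$ and $X_0=j+1-2\eta$ gives
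$$L(X_0)=2^j-\alpha_{j-1}\Big(4\eta-1-\frac{2\eta(\eta-1)}{j}\Big).$$
Every integer η satisfies $4\eta\le4+2\eta(\eta-1)$. As $j\ge3$, it follows that $4\eta/(j+1)\le1+2\eta(\eta-1)/j$. So by (4),
$$L(X_0)\ge2^j-\frac{4\eta j}{j+1}\,\alpha_{j-1}\ge2^j-2\eta\alpha_j=R(X_0).$$
This proves Theorem 1. ∎

*Proof of Corollary 2.* We have $2m-d(n-1)\ge d$. Since φ is convex and increasing, Theorem 1 gives
$$c(G)\ge(n-1)\varphi(d)+d\big(\varphi(d+1)-\varphi(d)\big)=c(K_{d+1})+(n-d-1)\varphi(d).$$
Also $n\ge d+1$, with equality only for $K_{d+1}$, and $\varphi(d)>0$ for $d\ge3$. The case d = 1 of Komlós's conjecture is trivial. ∎

## 5. Bipartite graphs

Torsos need not be bipartite. We therefore work with graphs whose vertices are partitioned into two colours A and B, allowing edges inside a colour.

For $a,b\ge3$, call such a graph *(a,b)-rich* if it has a nonempty vertex set U and a disjoint clique K with $|K|\le2$ (possibly empty) such that:

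- each vertex of $U\cap A$ has at least a neighbours in $(U\cup K)\cap B$;
- each vertex of $U\cap B$ has at least b neighbours in $(U\cup K)\cap A$.

We call (U,K) a *witness*. The set U necessarily meets both colours. If $\min\{a,b\}=2$, call a graph (a,b)-rich if its maximum degree is at least $\max\{a,b\}$. Put $\beta(a,b)=\binom{a+b-2}{a-1}$.

**Lemma 10.** If G is 2-connected and (a,b)-rich, then $p(G)\ge\beta(a,b)$.

*Proof.* Deleting a vertex of maximum degree leaves a connected graph, so $m-n+2\ge\Delta(G)$. Thus Lemma 9 settles the case $\min\{a,b\}=2$. Let $a,b\ge3$, fix a witness (U,K), and use induction on |G|.

We first show that deleting any $z\in B$ leaves an (a−1,b)-rich graph. For $a\ge4$, remove z from the witness. For a = 3, we need a vertex of degree at least b in G−z. Any vertex of $U\cap B$ other than z will do. If $U\cap B=\{z\}$, then K consists of two vertices of B, each adjacent to all of $U\cap A$. Moreover $|U\cap A|\ge b$, so either vertex of K will do. Symmetrically, deleting a vertex of A leaves an (a,b−1)-rich graph.

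Suppose that G has a 2-separation. Since K is a clique, we may assume $K\subseteq V_2$. If $U\subseteq V_2$, then $G_2$ is (a,b)-rich. Otherwise $G_1$ is (a,b)-rich, with witness $(U\setminus V_2,\{u,u'\})$. In both cases Lemma 7(b) applies.

Now let G be 3-connected, and fix x and y. Suppose that one of them, say x, has a neighbour $z\notin\{x,y\}$ of the opposite colour. Then (1) gives
$$p_{xy}(G)\ge\beta(a-1,b)+\beta(a,b-1)=\beta(a,b).$$
Otherwise $x,y\notin U$, and x has no neighbour of the opposite colour in U. Then G−x is still (a,b)-rich, and the last term of (1) suffices. ∎

We have $c(K_{a,b})=\sum_{i\ge2}\binom ai\binom bi=\binom{a+b}{a}-ab-1$. Put
$$\gamma(a,b)=c(K_{a,b})-c(K_{a,b-1})=\binom{a+b-1}{a-1}-a.$$
Then $\gamma(1,b)=0$. For $2\le a\le b$, Pascal's identity and the inequality $\binom{a+b-2}{a-2}\le\binom{a+b-2}{a-1}$ give
$$\gamma(a,b)=\gamma(a-1,b)+\beta(a,b)-1\le2\big(\beta(a,b)-1\big).\tag{13}$$

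**Lemma 11.** Let $2\le a\le b$, and let G be a 2-connected graph satisfying the hypothesis of Theorem 3. Then $c_v(G)\ge\gamma(a,b)$ for every $v\in A$.

*Proof.* The graph G is (a,b)-rich. If a = 2, Lemma 10 gives $c_v(G)\ge\beta(2,b)-1=\gamma(2,b)$. Let $a\ge3$, and use induction on a.

If G is 3-connected, take a neighbour z of v. Then
$$c_v(G)\ge c_v(G-z)+p_{vz}(G)-1\ge\gamma(a-1,b)+\beta(a,b)-1=\gamma(a,b).$$

Otherwise take a 2-separation with $v\in V_2$. Each torso is (a,b)-rich, with witness $(V_i\setminus\{u,u'\},\{u,u'\})$. So $q_i\ge\beta(a,b)-1\ge2$. It suffices to find two u–u′ paths in $G_2-uu'$ that contain v and have different vertex sets. Then $c_v(G)\ge2q_1$, and (13) finishes the proof.

If $v\in\{u,u'\}$, use $q_2\ge2$. Otherwise let C be a shortest cycle of $G_2$ through both v and the edge uu′. As $\deg v\ge3$, there is an edge vs not in C. The vertex s is not on C, since a chord at v would give a shorter such cycle. Since $G_2-v$ is connected, vs extends to a path from v to C−v that is internally disjoint from C. Together with the appropriate arc of C, it forms a cycle through v, s and uu′. Deleting uu′ from this cycle and from C gives the two paths. ∎

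*Proof of Theorem 3.* Use induction on a+b. By symmetry let $a\le b$. We may assume that $a\ge2$ and that G is connected. If G is 2-connected, take $v\in A$ and add the bounds $c(G-v)\ge c(K_{a,b-1})$ and $c_v(G)\ge\gamma(a,b)$.

Otherwise take two end-blocks $H_1,H_2$. Each is 2-connected and has non-cut vertices of both colours. Each is (a,b)-rich: for $a\ge3$, take K to be its cut vertex and U its other vertices.

Choose a non-cut vertex $v_i\in A\cap V(H_i)$, with $v_1$ not adjacent to the cut vertex of $H_1$ if possible. A common neighbour of $v_1$ and $v_2$ must be that cut vertex. By the choice of $v_1$, it is then adjacent to all of $A\cap V(H_1)$, a set of size at least b. So in all cases every vertex of B has degree at least b−1 in $G-v_1-v_2$.

No cycle contains both $v_1$ and $v_2$. Induction, Lemma 10 and (13) give
$$c(G)\ge c(K_{a,b-1})+2(\beta(a,b)-1)\ge c(K_{a,b}).\qquad∎$$

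## 6. Perkins's question

We use two published results.

**Pósa's theorem** [12]. A graph on $s\ge3$ vertices with degrees $d_1\le\dots\le d_s$ is Hamiltonian if $d_i>i$ for all $i<s/2$.

**Dense lemma** [8, Lemma 4.2]. For every K and all sufficiently large d, every 2-connected graph H with $\delta(H)\ge d$ and $1.19d\le|H|\le Kd$ satisfies $c(H)>2^{(1+1/200)d}$.

**Lemma 12.** Fix an integer $C\ge2$. Let B be a 2-connected graph on b vertices, of which at most Cb/d have degree less than d. Then $c(B)\ge(1-o(1))2^{d+1}b/d$ as $d\to\infty$, uniformly in B.

*Proof.* Put $K=2^{C+10}$ and $r=CK$, and let d be large. Call a vertex *low* if its degree is less than d. Not all vertices are low, so $b\ge d+1$. If $b\le Kd$, there are at most r low vertices.

*Case 1: $b\le1.2d$.* Let Z be the set of vertices of degree less than d/(2r). They have fewer than d/2 neighbours in total. So some vertex of degree at least d has no neighbour in Z. Hence $|B-Z|\ge\max\{d+1,b-r\}$.

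Let S be a uniformly random subset of $V(B)\setminus Z$. By Chernoff's bound, the following hold with probability 1−o(1):

- $3\le|S|\le0.61d$;
- every degree in B[S] exceeds r;
- all but at most r degrees in B[S] are at least 0.49d.

Pósa's theorem then shows that S is Hamiltonian. So $c(B)\ge(1-o(1))2^{\max\{d+1,b-r\}}$. This suffices, since either $b-r\ge d+2$ or $b/d=1+o(1)$.

*Case 2: $1.2d<b\le Kd$.* In a 2-connected graph H on at least four vertices, every vertex v has a neighbour z that is not a cut vertex of H−v. Contracting v into z preserves 2-connectivity and lowers each remaining degree by at most one. It does not increase c, because every cycle of the contracted graph lifts to a cycle whose vertex set maps onto it.

Eliminate the original low vertices of B in this way. The result is 2-connected, has minimum degree at least d−r, and has between 1.2d−r and Kd vertices. The dense lemma, with 2K in place of K, gives $c(B)>2^{(1+1/200)(d-r)}$. This suffices.

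*Case 3: $b>Kd$.* By Lemma 9 and (5), every 2-connected graph H satisfies
$$p(H)-1\ge\alpha_i\big(2e(H)-(i+3)(|H|-1)\big)\qquad(i\ge1).\tag{14}$$
Also $\alpha_i=\frac{2^i(i-1)+1}{i(i+1)}\ge\frac{2^i}{i+3}$ for $i\ge3$.

Put $j=d-C-4$. Define the *excess* of a connected graph by
$$\operatorname{ex}(H)=2e(H)-(j+3)(|H|-1).$$
It is an integer, it is additive over blocks, and it is negative for a single edge. Since $2e(B)\ge(d-C)b$, we have $\operatorname{ex}(B)\ge b$.

Starting from $H_0=B$, we try to construct 2-connected graphs $H_i$ and vertices $v_i\in H_i$ for $0\le i<K/16$, such that
$$H_{i+1}\subseteq H_i-v_i,\qquad\operatorname{ex}(H_i)\ge b-6di\ge b/2.$$
If this succeeds, then (14) gives
$$c(B)\ge\sum_ic_{v_i}(H_i)\ge\frac K{16}\cdot\frac{\alpha_jb}{2}\ge\frac{2^{d+1}b}{d}.$$

Suppose that $H_i$ is given. If $\delta(H_i)\ge3d$, then (14) with index 2d gives $c(B)\ge\alpha_{2d}\,e(H_i)/2\ge\alpha_{2d}\,b/8$, and we are done. Otherwise choose $v_i$ of degree less than 3d. Then
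$$\operatorname{ex}(H_i-v_i)\ge b-6d(i+1)\ge b/2.$$
If exactly one block of $H_i-v_i$ has positive excess, take it as $H_{i+1}$.

Suppose instead that at least two blocks have positive excess. Each end-block of $H_i-v_i$ contains a neighbour of $v_i$ that is not a cut vertex. So the block–cut tree has fewer than 3d leaves. Any two blocks lie on a common leaf-to-leaf path. Hence one of the fewer than $9d^2$ such paths contains $s\ge2$ blocks with positive excesses $x_1,\dots,x_s$ whose sum is at least $b/(18d^2)$.

Traverse the blocks along this path, choosing the route in each block independently, and close the cycle through $v_i$. By (14),
$$c(B)\ge\prod_{l=1}^s\alpha_jx_l\ge\frac{\alpha_j^s}{s}\sum_lx_l\ge\frac{\alpha_j^2\,b}{36d^2}.$$
This exceeds $2^{d+1}b/d$ for large d. ∎

*Proof of Theorem 6.* Fix an integer $C\ge2$, and let d be large. We may assume that G is connected and, by Lemma 12, not 2-connected. Suppose its block–cut tree has ℓ leaves. Summing deg−2 over the nodes of this tree of degree at least three gives ℓ−2.

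Call a block with b vertices and t cut vertices *good* if $t\le Cb/d$. A good block contains a non-cut vertex, so it is 2-connected and Lemma 12 applies to it. Let S be the sum of the orders of the good blocks.

A block with $t\le2$ that is not a single edge has more than d vertices, so it is good. This includes every end-block, and therefore $S\ge d\ell$.

A vertex in no good block is of one of two kinds:

- it lies in a block with $t\ge3$ and $b<td/C\le3(t-2)d/C$;
- all its edges are bridges, so it is a node of degree at least d in the block–cut tree.

There are thus at most $3d\ell/C\le3S/C$ such vertices, and $S\ge n/(1+3/C)$. Summing Lemma 12 over the good blocks gives
$$c(G)\ge\frac{1-o(1)}{1+3/C}\cdot\frac{n\,2^{d+1}}{d}.$$
Since C is arbitrary, the lower bound follows. Disjoint copies of $K_{d+1}$ give the matching upper bound on μ(d). ∎

## 7. What remains open

We have not extended the stability part of [8] to all d. We also do not know whether $\operatorname{tw}(G)\ge k$ implies the exact bound $c(G)\ge c(K_{k+1})$. The corresponding bound for paths, Lemma 8, is attained by $K_{k+1}$.
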